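# Monotonicity and strict positivity of Chern numbers of filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasconcelos' Positivity Conjecture, now a theorem, says that the normal Chern number $\bar e_1(I)$ is nonnegative. We strengthen it in three ways, without Cohen–Macaulay hypotheses. First, $I\subseteq J$ implies $\bar e_1(I)\ge \bar e_1(J)$. Second, we prove the conjecture of Huneke and Ma–Quy that an excellent reduced $S_2$ local ring of prime characteristic is F-rational if the tight Chern number of a parameter ideal vanishes. We also prove its analogue in every characteristic. Third, in residue characteristic different from 2, an excellent reduced $S_2$ local ring with $\bar e_1(I)\le1$ for some $I$ is Cohen–Macaulay of multiplicity at most two. Normal examples show that this last bound is optimal.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a Noetherian local ring of dimension $d\ge1$, and let $\lambda$ denote length. Let $I$ be $\mathfrak m$-primary. A filtration $M=F_0\supseteq F_1\supseteq\cdots$ of a finite module is *$I$-good* if $IF_n\subseteq F_{n+1}$, with equality for large $n$. If $\dim M=d$, then for large $n$

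$$\lambda(M/F_{n+1})=e(I,M)\binom{n+d}{d}-e_1(F)\binom{n+d-1}{d-1}+\cdots,$$

and $e_1(F)$ is the *Chern number* of $F$.

Suppose $\widehat R$ is reduced and equidimensional. By a theorem of Rees, the filtration $\{\overline{I^n}\}$ is $I$-good. Its Chern number is written $\bar e_1(I)$. By [MQ, Lemma 2.1], which rests on work of Hochster–Huneke and André, there is a balanced big Cohen–Macaulay $R$-algebra $B$ such that

$$JB\cap R\subseteq\overline J\quad\text{for every $\mathfrak m$-primary ideal }J.\tag{$\dagger$}$$

Here *balanced big Cohen–Macaulay* means that $\mathfrak mB\neq B$ and every system of parameters is $B$-regular. The filtration $\{I^nB\cap R\}$ is then $I$-good, with Chern number $e_1^B(I)$. In prime characteristic, the tight closure filtration $\{(I^n)^*\}$ has Chern number $e_1^*(I)$.

### Previous results

Vasconcelos [V] conjectured that $\bar e_1(I)\ge0$. Mandal, Singh and Verma [MSV] proved this when the normalization of $R$ is a Cohen–Macaulay $R$-module. Goto, Hong and Mandal [GHM] proved it whenever $\widehat R$ is reduced and equidimensional.

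The strongest general results that we know are due to Ma and Quy [MQ]. For a parameter ideal $Q$ they proved

$$\bar e_1(Q)\ge e_1^B(Q)\ge0,$$

and $e_1^*(Q)\ge0$ for excellent $R$ of prime characteristic. They also proved that if $\widehat R$ is $S_2$ and $\bar e_1(Q)=0$, then $R$ is regular.

Huneke asked whether $e_1^*(Q)=0$ characterizes F-rationality. This fails for general unmixed rings [DQV]. For $S_2$ rings it was conjectured in [MQ]; see [HLQ, Conjecture 1.1]. It was known when $R$ is Cohen–Macaulay [GMV], when $Q$ is generated by parameter test elements [DQV], and when $R$ is Buchsbaum [HLQ].

### New results

**Theorem A (monotonicity).** *Suppose $\widehat R$ is reduced and equidimensional. If $I\subseteq J$ are $\mathfrak m$-primary ideals, then*
$$\bar e_1(I)\ge\bar e_1(J)\ge0.$$

So the optimal constant in the Positivity Conjecture, for each ring, is $\bar e_1(\mathfrak m)$. Taking $J=\overline{\mathfrak m^s}$ and expanding $\lambda(R/\overline{\mathfrak m^{sn}})$ gives, for $I\subseteq\overline{\mathfrak m^s}$,

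$$\bar e_1(I)\ \ge\ s^{d-1}\Big(\bar e_1(\mathfrak m)+\frac{(d-1)(s-1)}2\,e(R)\Big),$$

with equality for $I=\mathfrak m^s$.

**Theorem B (strict positivity).** *Suppose $\widehat R$ is reduced and $S_2$. Let $Q$ be a parameter ideal, and let $B$ be a balanced big Cohen–Macaulay algebra satisfying $(\dagger)$. The following are equivalent:*

1. *$e_1^B(Q)=0$;*
2. *$R$ is Cohen–Macaulay and $QB\cap R=Q$;*
3. *$R$ is Cohen–Macaulay and $H^d_{\mathfrak m}(R)\to H^d_{\mathfrak m}(B)$ is injective.*

*If moreover $R$ is excellent of prime characteristic, then $e_1^*(Q)=0$ if and only if $R$ is F-rational.*

The last assertion is the conjecture of Huneke and Ma–Quy.

**Theorem C (a gap).** *Suppose $\widehat R$ is reduced and $S_2$, and $\operatorname{char}k\ne2$. If $\bar e_1(I)\le1$ for some $\mathfrak m$-primary ideal $I$, then $R$ is Cohen–Macaulay and $e(R)\le2$.*

**Theorem D (sharpness).** *For every $d\ge3$ and every even $g\ge2$, there is a $d$-dimensional normal local domain, essentially of finite type over $\mathbb C$, which is not Cohen–Macaulay and has $\bar e_1(\mathfrak m)=g$ and $e(R)\ge g+2$.*

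The case $g=2$ shows that the bound in Theorem C is optimal. Theorem D also shows that the Northcott-type inequality $\bar e_1(\mathfrak m)\ge e(R)-1$, valid for Cohen–Macaulay rings, fails for normal rings.

The union of two planes meeting in a point shows that $S_2$ cannot be dropped in Theorems B and C. Theorems A and B hold in all characteristics, including mixed characteristic. We do not prove Theorem C in residue characteristic 2.

We use [BH] and [HS] for standard facts. In particular, $\bar e_1$ is unchanged by completion, and a complete $S_2$ local ring is equidimensional. For a finite set of variables $t$, we write $R(t)=R[t]_{\mathfrak mR[t]}$.

## 2. Monotonicity

We express $\bar e_1(I)-\bar e_1(J)$ as minus a sum of Euler characteristics on surfaces, and show that each is nonpositive.

Let $X$ be projective over $R$. For a coherent sheaf $\mathcal M$ supported on the closed fibre, put $\chi(\mathcal M)=\sum_i(-1)^i\lambda(H^i(X,\mathcal M))$. On the Grothendieck group of such sheaves, each Cartier divisor $A$ defines an operator

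$$c_A[\mathcal M]=[\mathcal M]-[\mathcal M(A)].$$

These operators commute.

**Lemma 2.1.** *Let $R$ be an excellent normal local domain of dimension $d\ge2$. Let $X\to\operatorname{Spec}R$ be projective and birational, with $X$ normal and $I\mathcal O_X=\mathcal O_X(-A)$ invertible. Then*
$$\chi(\mathcal O_A(-nA))=e(I)\binom{n+d-1}{d-1}-\bar e_1(I)\binom{n+d-2}{d-2}+q(n)$$
*for all $n\in\mathbb Z$, where $q$ is a polynomial of degree at most $d-3$ (zero if $d=2$). Consequently*
$$\bar e_1(I)=-\chi\big(c_A^{d-2}[\mathcal O_X(A)/\mathcal O_X]\big).\tag{1}$$

*Proof.* There is a morphism $\pi:X\to X_0$ to the normalized blowup of $I$. Write $I\mathcal O_{X_0}=\mathcal O(-A_0)$. This sheaf is ample, so
$$\chi(\mathcal O_{A_0}(-nA_0))=\lambda(\overline{I^n}/\overline{I^{n+1}})\qquad(n\gg0).$$
This proves the first assertion for $X_0$.

We have $\pi_*\mathcal O_X=\mathcal O_{X_0}$. For $i\ge1$, the support of $\mathcal F_i=R^i\pi_*\mathcal O_X$ has dimension at most $d-2$, because $X_0$ is normal. Let $\mathcal K_i$ and $\mathcal C_i$ be the kernel and cokernel of $\mathcal F_i(-A_0)\to\mathcal F_i$. By the projection formula and the Leray spectral sequence, the Euler characteristics on $X$ and $X_0$ differ by
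$$\sum_{i\ge1}(-1)^i\big(\chi(\mathcal C_i(-nA_0))-\chi(\mathcal K_i(-nA_0))\big).$$
At any point whose closure has dimension $d-2$, the stalk of $\mathcal F_i$ has finite length. So $\mathcal K_i$ and $\mathcal C_i$ have the same length there, and the displayed polynomial has degree at most $d-3$.

Finally, $c_A$ acts as the backward difference in $n$. Taking $d-2$ differences gives $e(I)(n+1)-\bar e_1(I)$. Put $n=-1$ to obtain (1). ∎

**Lemma 2.2.** *Let $R$ be as in Lemma 2.1. Let $I\subseteq J$, where $I$ is $\mathfrak m$-primary and $J=R$ is allowed. Let $X$ be the normalized blowup of $IJ$, and write $I\mathcal O_X=\mathcal O(-A)$ and $J\mathcal O_X=\mathcal O(-A')$. If $i+j=d-2$, then*
$$\chi\big(c_A^ic_{A'}^j[\mathcal O(A)/\mathcal O(A')]\big)\le0.$$

*Proof.* Let $\mathcal L_1,\dots,\mathcal L_{d-2}$ consist of $i$ copies of $\mathcal O(-A)$ and $j$ copies of $\mathcal O(-A')$. Each is generated by finitely many global sections. Let $s_l$ be the linear combination of these generators of $\mathcal L_l$ with indeterminate coefficients, using different indeterminates for each $l$. Let $t$ be the set of all these indeterminates, and let
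$$Y_l=\{s_1=\dots=s_l=0\}\subseteq X\otimes_RR(t).$$

Before localizing $R[t]$, these equations define a vector bundle over $X$. Hence $Y_l$ is normal and flat over $X$, and $Y_{l+1}$ is a Cartier divisor in $Y_l$. For $\mathcal M=\mathcal O(A)/\mathcal O(A')$, flatness gives exact sequences
$$0\to\mathcal M|_{Y_l}\otimes\mathcal L_{l+1}^{-1}\to\mathcal M|_{Y_l}\to\mathcal M|_{Y_{l+1}}\to0.$$
The number in the lemma is therefore $\chi(\mathcal O_Y(A)/\mathcal O_Y(A'))$, where $Y=Y_{d-2}$ and lengths are taken over $R(t)$.

We may assume $Y\neq\emptyset$. Then $Y$ is integral, and its local rings at closed points have dimension two. Our sheaf is supported in dimension at most one, so it suffices to prove
$$H^0(Y,\mathcal O_Y(A)/\mathcal O_Y(A'))=0.\tag{2}$$

The map $Y\to\operatorname{Spec}R(t)$ is a closed immersion over the punctured spectrum, whose preimage is dense in $Y$. So $Y$ is projective and birational over $H^0(Y,\mathcal O_Y)$, an excellent two-dimensional normal semilocal domain. Choose a resolution $\rho:\widetilde Y\to Y$ [L2]. Since $\rho_*\mathcal O_{\widetilde Y}=\mathcal O_Y$, the group in (2) embeds in the corresponding group on $\widetilde Y$. We now work on $\widetilde Y$, where the argument is classical.

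The intersection form on exceptional curves is negative definite [L1, Lemma 14.1]. So every nonzero effective exceptional divisor $Z$ has a component $E$ with $Z\cdot E<0$. Also $A'\cdot E\le0$, since $\mathcal O(-A')$ is globally generated. The last term of
$$0\to\mathcal O(A'+Z-E)/\mathcal O(A')\to\mathcal O(A'+Z)/\mathcal O(A')\to\mathcal O_E(A'+Z)\to0$$
thus has negative degree, and has no nonzero sections. Induction on the sum of the coefficients of $Z$ gives $H^0(\mathcal O(A'+Z)/\mathcal O(A'))=0$. Taking $Z=A-A'$ proves (2). ∎

**Proof of Theorem A.** We may assume $R$ is complete. As in [MSV] and [GHM], we first compare $R$ with its normalization $\widetilde R=\prod R_i$. Each $(R_i,\mathfrak m_i,k_i)$ is a complete normal local domain of dimension $d$, and $N=\widetilde R/R$ has dimension at most $d-1$.

We have $\overline{I^n\widetilde R}\cap R=\overline{I^n}$, and the images of the ideals $\overline{I^n\widetilde R}$ form an $I$-good filtration of $N$. Therefore
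$$\bar e_1(I)=\sum_i[k_i:k]\,\bar e_1(IR_i)+\lim_{n\to\infty}\frac{(d-1)!\,\lambda(N/I^nN)}{n^{d-1}}.\tag{3}$$
The limit is nonnegative and does not increase when $I$ is enlarged. So we may assume that $R$ is a normal domain. If $d=1$, both Chern numbers are zero.

Let $d\ge2$. With the notation of Lemma 2.2, put $\alpha=[\mathcal O(A)/\mathcal O]$ and $\alpha'=[\mathcal O(A')/\mathcal O]$. Then
$$c_A\alpha'=\alpha+\alpha'-[\mathcal O(A+A')/\mathcal O]=c_{A'}\alpha.$$
This identity makes the following sum telescope:
$$\sum_{i+j=d-2}c_A^ic_{A'}^j(\alpha-\alpha')=c_A^{d-2}\alpha-c_{A'}^{d-2}\alpha'.$$
Since $\alpha-\alpha'=[\mathcal O(A)/\mathcal O(A')]$, formula (1) and Lemma 2.2 give
$$\bar e_1(I)-\bar e_1(J)=-\sum_{i+j=d-2}\chi\big(c_A^ic_{A'}^j(\alpha-\alpha')\big)\ge0.$$
Lemma 2.2 for the pair $J\subseteq R$, together with (1), gives $\bar e_1(J)\ge0$. ∎

## 3. Strict positivity

We prove a statement about modules that allows induction on the dimension. Consider the following data.

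> **Setting $(*)$.** $Q=(x_1,\dots,x_d)$ is a parameter ideal of $R$. The finite module $M$ is equidimensional of dimension $d$ and satisfies $S_2$. The module $B$ is balanced big Cohen–Macaulay. The linear map $\varphi:M\to B$ is such that $F_n=\varphi^{-1}(Q^nB)$ is a $Q$-good filtration.

The ring $R$ need not be reduced here.

**Lemma 3.1.** *In setting $(*)$, suppose $M$ is Cohen–Macaulay. Then $e_1(F)\ge0$, and the following are equivalent:*

1. *$e_1(F)=0$;*
2. *$F_1=QM$;*
3. *$H^d_{\mathfrak m}(M)\to H^d_{\mathfrak m}(B)$ is injective.*

*Proof.* For $E=M$ and $E=B$, there are natural isomorphisms
$$\operatorname{gr}_QE\cong(E/QE)[X_1,\dots,X_d],\qquad E/QE\cong0:_{H^d_{\mathfrak m}(E)}Q.$$
The second gives (2)⇔(3), since every nonzero submodule of $H^d_{\mathfrak m}(M)$ contains a nonzero element killed by $Q$.

The first shows that $\{Q^nM\}$ has Chern number zero, and that
$$\lambda(F_{n+1}/Q^{n+1}M)\ge\lambda(Q^nF_1/Q^{n+1}M)=\lambda(F_1/QM)\binom{n+d-1}{d-1}.$$
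Thus $e_1(F)\ge\lambda(F_1/QM)$, which gives nonnegativity and (1)⇒(2). If (2) holds, then $\operatorname{gr}_QM\to\operatorname{gr}_QB$ is injective. So $F_n=Q^nM$ for all $n$, and (1) follows. ∎

**Proposition 3.2.** *In setting $(*)$, suppose $R$ is complete and $k$ is infinite. If $e_1(F)=0$, then $M$ is Cohen–Macaulay.*

The main point is that, for a suitable $x$, the filtration contracted from $B/xB$ eventually agrees with the image of $F$ modulo $x$. Step 4 adapts a local cohomology argument from [MQ].

*Proof.* We use induction on $d$. For $d\le2$ there is nothing to prove, so let $d\ge3$.

**Step 1: consequences of $S_2$.** Let $K^i$ be the Matlis dual of $H^i_{\mathfrak m}(M)$. By local duality, $K^i_{\mathfrak p}\ne0$ if and only if $H^{i-\dim R/\mathfrak p}_{\mathfrak pR_{\mathfrak p}}(M_{\mathfrak p})\ne0$. Equidimensionality and $S_2$ therefore give $\dim K^i\le i-2$ for $2\le i<d$. In particular, $H^2_{\mathfrak m}(M)$ has finite length.

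The set
$$\Sigma=\{\mathfrak p\ne\mathfrak m:\ \operatorname{depth}M_{\mathfrak p}=2<\dim M_{\mathfrak p}\}$$
is finite, since each $\mathfrak p\in\Sigma$ is a minimal prime of $K^i$ for $i=2+\dim R/\mathfrak p<d$.

**Step 2: choice of a hyperplane.** By the definition of $F$, there is an inclusion
$$G=\bigoplus_nF_n/F_{n+1}\subseteq(B/QB)[X_1,\dots,X_d].$$
Since $F$ is good, $G$ is finitely generated over $(R/Q)[X]$. The coefficients of its generators span a submodule $W\subseteq B/QB$ of finite length, and $G\subseteq W[X]$. The graded module
$$V=W[X]/G$$
is finitely generated.

Choose $(c_1,\dots,c_d)\in R^d\setminus\mathfrak mR^d$ such that:

- $\sum c_ix_i$ lies in no prime of $\Sigma$;
- $\sum c_iX_i$ lies in no associated prime of $V$, except possibly the homogeneous maximal ideal.

We are avoiding finitely many proper submodules of $R^d$, which is possible because $k$ is infinite. After changing generators of $Q$, we may assume $x:=\sum c_ix_i=x_1$. Then $0:_VX_1$ vanishes in large degrees.

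Put $N=M/xM$, and let $E_n$ be the image of $F_n$ in $N$. The variable $X_1$ is a nonzerodivisor on $G\subseteq W[X]$. Hence $\operatorname{gr}_EN=G/X_1G$, and
$$e_1(E)=e_1(F)=0.$$
The snake lemma gives an exact sequence
$$0\to(0:_VX_1)(-1)\to G/X_1G\to W[X_2,\dots,X_d].$$
Put $B_1=B/xB$, a balanced big Cohen–Macaulay $R/xR$-module. The last term above is contained in $\operatorname{gr}_QB_1$. So there is $n_0$ such that
$$\operatorname{gr}_EN\to\operatorname{gr}_QB_1\ \text{ is injective in degrees }\ge n_0.\tag{4}$$

**Step 3: the $S_2$-ification of $N$.** The module $N$ is equidimensional and has positive depth. It satisfies $S_2$ on the punctured spectrum $U$, since $x$ avoids $\Sigma$. Put $N'=\Gamma(U,\widetilde N)$. Then $N\subseteq N'$, and
$$N'/N\cong H^1_{\mathfrak m}(N)\cong0:_{H^2_{\mathfrak m}(M)}x\tag{5}$$
has finite length. So $N'$ is finite, equidimensional of dimension $d-1$, and $S_2$.

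As $d-1\ge2$, we have $\Gamma(U,\widetilde{B_1})=B_1$. Thus $N\to B_1$ extends to $\psi:N'\to B_1$. Put $F'_n=\psi^{-1}(Q^nB_1)$. By (4),
$$F'_n\cap E_{n_0}=E_n\qquad(n\ge n_0).\tag{6}$$

Since $\bigcap E_n=0$, it follows that $\bigcap F'_n$ embeds in $N'/E_{n_0}$, which has finite length. But $N'$ has positive depth, so $\bigcap F'_n=0$. As $R$ is complete, Chevalley's lemma now gives $F'_n\subseteq E_{n_0}$ for large $n$. By (6),
$$F'_n=E_n\qquad(n\gg0).$$

So $F'$ is good. Its Hilbert polynomial differs from that of $E$ by the constant $\lambda(N'/N)$. Since $d-1\ge2$, we get $e_1(F')=0$. By induction, $N'$ is Cohen–Macaulay. By Lemma 3.1, $H^{d-1}_{\mathfrak m}(N')\to H^{d-1}_{\mathfrak m}(B_1)$ is injective.

**Step 4: lifting to $M$.** The map
$$H^2_{\mathfrak m}(N)=H^2_{\mathfrak m}(N')\to H^2_{\mathfrak m}(B_1)$$
is injective. For $d=3$ we have just proved this, and for $d>3$ its source is zero. Its composite with $H^2_{\mathfrak m}(M)\to H^2_{\mathfrak m}(N)$ factors through $H^2_{\mathfrak m}(B)=0$. Therefore $H^2_{\mathfrak m}(M)\to H^2_{\mathfrak m}(N)$ is zero.

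It follows that $x$ acts surjectively on the finite length module $H^2_{\mathfrak m}(M)$, which must then vanish. By (5), $M/xM=N'$ is Cohen–Macaulay. Since $x$ is $M$-regular, $M$ is Cohen–Macaulay. ∎

**Proof of Theorem B.** By Lemma 3.1, it suffices to show that $e_1^B(Q)=0$ forces $R$ to be Cohen–Macaulay.

Let $R'$ be the completion of $\widehat R(t)$, with one variable $t$. It is equidimensional and $S_2$, and has infinite residue field. A system of parameters of $R$ is regular on $B\otimes_RR'$. So the $\mathfrak m$-adic completion $B'$ of this module is balanced big Cohen–Macaulay over $R'$ [BH, Corollary 8.5.3].

We have $B'/Q^nB'=(B/Q^nB)\otimes_RR'$, so flatness gives
$$Q^nB'\cap R'=(Q^nB\cap R)R'.$$
Proposition 3.2, applied to $R'\to B'$, shows that $R'$ is Cohen–Macaulay. Hence so is $R$.

Now let $R$ be excellent of prime characteristic. One can choose $B$ with $JB\cap R=J^*$ for all $\mathfrak m$-primary $J$ [MQ, §2.2]. Condition (2) then says that $R$ is Cohen–Macaulay and $Q^*=Q$. This is equivalent to F-rationality [HH1, Theorem 4.2]. ∎

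## 4. Normal Chern number one

We need the following known lemma on generic hyperplane sections. It goes back to Itoh [I] and Hong–Ulrich [HU], and we recall the proof as given in [MQ].

**Lemma 4.1.** *Let $R$ be excellent, reduced and $S_2$, of dimension $d\ge2$. Let $I=(a_1,\dots,a_r)$ be $\mathfrak m$-primary. Put $R'=R(t_1,\dots,t_r)$, $x=\sum t_ia_i$ and $R_1=R'/xR'$. Then $R_1$ is reduced, equidimensional, and $S_2$ on its punctured spectrum, and $\bar e_1(IR_1)=\bar e_1(I)$.*

*Proof.* The ring $R_1$ is equidimensional of positive depth. Each $R_1[1/a_i]$ is a localization of a polynomial ring over $R[1/a_i]$. This proves the first assertions.

Let $\mathcal R=\bigoplus_{n\in\mathbb Z}\overline{I^n}T^n$, where $I^n=R$ for $n\le0$, and let $\mathcal R'=\mathcal R\otimes_RR'$. Since $\overline{I^{n+1}}:I=\overline{I^n}$, McCoy's lemma shows that $xT$ is a nonzerodivisor on $\mathcal R'/T^{-1}\mathcal R'$. Thus $\mathcal R'/(xT)$ is the extended Rees ring of the filtration $\{\overline{I^n}R_1\}$, and this filtration has Chern number $\bar e_1(I)$.

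After inverting any $a_iT$, the ring $\mathcal R'/(xT)$ becomes a localization of a polynomial ring over $\mathcal R[1/(a_iT)]$. It is then integrally closed in the ring obtained by inverting $T^{-1}$. So the finite module $\bigoplus_n\overline{I^nR_1}/\overline{I^n}R_1$ is killed by a power of $IT$, and vanishes in large degrees. ∎

**Lemma 4.2.** *In Lemma 4.1, suppose $d\ge3$ and $\bar e_1(I)=1$. Let $S$ be the ring of global functions on the punctured spectrum of $R_1$. Then $S$ is an excellent reduced $S_2$ local ring of dimension $d-1$, with the same residue field as $R_1$. Moreover $\bar e_1(IS)=1$, and*
$$S/R_1\cong0:_{H^2_{\mathfrak m}(R')}x\tag{7}$$
*has finite length.*

*Proof.* Formula (7) and the finiteness of its length follow as in (5). So $S$ is finite over $R_1$, reduced and $S_2$.

The completion of $R'$ is $S_2$ of dimension at least three. By the Grothendieck–Faltings connectedness theorem, its quotient by one element has connected punctured spectrum [HH2, §3]. Hence $S$ is local, say with residue field $k_S$. Let $k_1$ be the residue field of $R_1$.

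For large $n$ we have $\overline{I^nS}\subseteq R_1$, and so $\overline{I^nS}=\overline{I^nR_1}$. As $d-1\ge2$, this gives
$$[k_S:k_1]\,\bar e_1(IS)=\bar e_1(IR_1)=1.$$
Both factors are therefore 1. ∎

The essential case of Theorem C is dimension three.

**Proposition 4.3.** *Let $R$ be excellent, reduced and $S_2$, of dimension three, with $\operatorname{char}k\ne2$. If $\bar e_1(I)=1$, then $R$ is Cohen–Macaulay.*

*Proof.* Apply Lemma 4.2. Then apply Lemma 4.1 to $S$, using a second generic combination $y$ of the generators of $I$. Rename the rings obtained by adjoining both sets of variables as $R$ and $S$.

Now $k$ is infinite and $x,y$ is a regular sequence in $R$. The ring $C'=S/yS$ is a one-dimensional reduced local ring with residue field $k$, and $\bar e_1(IC')=1$. Let $D$ be its normalization. By (3),
$$\lambda(D/C')=1.\tag{8}$$

Put $H=H^2_{\mathfrak m}(R)$, a module of finite length, and suppose $H\ne0$. Then
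$$\varepsilon=\lambda\big(0:_H(x,y)\big)\ge1,\qquad\mu=\lambda\big(H/(x,y)H\big)\ge1.$$
Let $C$ be the image of $R$ in $C'$. By (7), $C'/C$ is the cokernel of $y$ acting on $0:_Hx$. The kernel of this map has length $\varepsilon$, so the cokernel does too. Thus
$$\lambda(D/C)=\varepsilon+1\ge2.\tag{9}$$
We shall show that $\lambda(D/C)\le1$.

**Step 1: the Koszul homology $H_1(x,y;H)$ embeds in $D/C$.** Use Čech cochains for a finite cover of the punctured spectrum $U$ by principal open sets. We have $H^0(U,\mathcal O)=R$ and $H^1(U,\mathcal O)=H$. The ring $K=\Gamma(U,\mathcal O/(x,y))$ is the total quotient ring of $C$.

Given $h_1,h_2\in H$ with $xh_1+yh_2=0$, choose representing cocycles $\eta_1,\eta_2$, and a $0$-cochain $\gamma$ with
$$\partial\gamma=x\eta_1+y\eta_2.$$
Modulo $(x,y)$, the cochain $\gamma$ defines an element $u\in K$. Its class modulo $C$ does not depend on the choices, and is zero for a Koszul boundary. We obtain an $R$-linear map
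$$\theta:H_1(x,y;H)\to K/C.$$

To see that $\theta$ is injective, suppose $\gamma=r+x\gamma_1+y\gamma_2$ with $r\in R$. Then
$$x(\eta_1-\partial\gamma_1)+y(\eta_2-\partial\gamma_2)=0.$$
Since $x,y$ is a regular sequence, there is a cochain $\zeta$ with $\eta_1-\partial\gamma_1=y\zeta$ and $\eta_2-\partial\gamma_2=-x\zeta$. As $x$ is a nonzerodivisor, $\zeta$ is a cocycle. So $(h_1,h_2)$ is a Koszul boundary.

To see that $u\in D$, write $u=b/f$, where $b\in R$ and $x,y,f$ is a system of parameters. Choose a balanced big Cohen–Macaulay algebra $B$ satisfying $(\dagger)$. We have $H^1(U,\widetilde B)=0$ and $H^0(U,\widetilde B)=B$. So with coefficients in $B$ we can write $\eta_i=\partial\beta_i$, and then $\gamma-x\beta_1-y\beta_2\in B$.

Therefore $b/f$ lies in the image of $B$ in $(B/(x,y)B)[1/f]$. Since $f$ is regular on $B/(x,y)B$, we get
$$b\in(x,y,f)B\cap R\subseteq\overline{(x,y,f)}.$$
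Hence $u$ is integral over $C$.

**Step 2: $\theta$ is an isomorphism onto $D/C$.** The Koszul Euler characteristic of the finite length module $H$ is zero. So $\lambda(H_1(x,y;H))=\varepsilon+\mu$. Comparing with (9), we obtain
$$\mu=1,\qquad\theta:H_1(x,y;H)\xrightarrow{\ \sim\ }D/C.$$
By Nakayama's lemma, $H$ is cyclic, and $\operatorname{Ann}H+(x,y)=\mathfrak m$. This ideal kills the Koszul homology, so
$$\mathfrak mD\subseteq C.\tag{10}$$

**Step 3: every $u\in D$ satisfies $u^2\in C+Cu$.** Let $\xi=(\xi_{ij})$ be a cocycle whose class generates $H$. By Step 2, $u$ arises from the construction in Step 1 with $\eta_1,\eta_2\in R\xi$, after adding an element of $R$ to $\gamma$. So there are $a\in(x,y)$ and a cochain $\gamma=(\gamma_i)$ reducing to $u$, with
$$\gamma_j-\gamma_i=a\xi_{ij}.$$

Put $\zeta_{ij}=\xi_{ij}(\gamma_i+\gamma_j)$. This is a cocycle, because
$$\zeta_{ij}+\zeta_{jl}-\zeta_{il}=\xi_{ij}(\gamma_j-\gamma_l)+\xi_{jl}(\gamma_j-\gamma_i)=0.$$
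Hence $\zeta=r\xi+\partial\omega$ for some $r\in R$ and some $0$-cochain $\omega$. The cochain $\gamma^2=(\gamma_i^2)$ satisfies
$$\partial(\gamma^2)=a\zeta=r\,\partial\gamma+a\,\partial\omega.$$
So $\gamma^2-r\gamma-a\omega\in R$. Reducing modulo $(x,y)$ gives $u^2-ru\in C$.

**Step 4: $D=C[u]$ for some $u$.** Since $C'$ is local with residue field $k$, (8) shows that the reduced $k$-algebra $D/\operatorname{rad}D$ has dimension at most two. As $\operatorname{char}k\ne2$, its field factors are separable over $k$.

The ring $D/\mathfrak mD$ is thus a finite $k$-algebra and a principal ideal ring, with separable residue fields $k_i$. So it is a product of algebras $k_i[T]/(T^{n_i})$. Since $k$ is infinite, such a product is generated by one element. By Nakayama's lemma, $D=C[u]$ for some $u\in D$.

Step 3 now gives $D=C+Cu$. By (10), $\lambda(D/C)\le1$, which contradicts (9). So $H=0$, and $R$ is Cohen–Macaulay. ∎

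**Proof of Theorem C.** We may assume $R$ is complete and $k$ is infinite. If $\bar e_1(I)=0$, apply Theorem B to a minimal reduction $Q$ of $I$, using $0\le e_1^B(Q)\le\bar e_1(I)$. It shows that $R$ is Cohen–Macaulay.

For $\bar e_1(I)=1$, we prove Cohen–Macaulayness for all excellent reduced $S_2$ local rings with $\operatorname{char}k\ne2$, by induction on $d$. The case $d\le2$ is trivial, and $d=3$ is Proposition 4.3.

Let $d\ge4$. The ring $S$ of Lemma 4.2 is Cohen–Macaulay by induction, so $H^2_{\mathfrak m}(R_1)=H^2_{\mathfrak m}(S)=0$. Thus $x$ acts surjectively on the finite length module $H^2_{\mathfrak m}(R')$, which must vanish. By (7), $R_1=S$. So $R'$ and $R$ are Cohen–Macaulay.

Finally, Northcott's inequality $e(R)-1\le e_1(\mathfrak m)$ for Cohen–Macaulay rings [N] and Theorem A give
$$e(R)-1\le e_1(\mathfrak m)\le\bar e_1(\mathfrak m)\le\bar e_1(I)\le1.\qquad∎$$

## 5. Proof of Theorem D

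It suffices to treat $d=3$. Indeed, in $R[w]_{(\mathfrak m,w)}$ we have $\overline{(\mathfrak m,w)^n}=\sum_i(w^i)\,\overline{\mathfrak m^{n-i}}$. So adjoining a variable preserves $e(R)$ and $\bar e_1(\mathfrak m)$, as well as normality and the failure of Cohen–Macaulayness.

**The ring.** Take a general pencil of curves of bidegree $(2,g+1)$ on $\mathbb P^1\times\mathbb P^1$. Its members have arithmetic genus $g$, and its base points are transversal.

All members are integral. Indeed, the curves that split into nonzero bidegrees $(a,b)$ and $(a',b')$ have codimension $ab'+a'b\ge2$ in the complete linear system.

Blow up all base points except one, $p$, and call the resulting surface $Y$. The strict transforms are isomorphic to the original members. They form a pencil of class $L$ with the single base point $p$, and
$$L^2=1,\qquad K_Y\cdot L=2g-3.$$
Every irreducible curve that is not a member meets some member properly. So $L$ is ample by Nakai's criterion. Riemann–Roch gives
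$$\chi(Y,jL)=\binom{j+2}{2}-gj.\tag{11}$$

Let $R$ be the localization of $\bigoplus_{j\ge0}H^0(Y,jL)$ at its homogeneous maximal ideal. It is a three-dimensional normal domain. By (11),
$$h^1(Y,L)\ge2-(3-g)>0.$$
Since $H^2_{\mathfrak m}(R)=\bigoplus_jH^1(Y,jL)$, the ring $R$ is not Cohen–Macaulay.

**Sections not vanishing at $p$.** Let $n$ be the least positive integer such that $nL$ has a section not vanishing at $p$. On every member $\Gamma$ of the pencil, $L|_\Gamma=\mathcal O_\Gamma(p)$. So $n$ lies in the Weierstrass semigroup of $\Gamma$ at the smooth point $p$. This semigroup has exactly $g$ gaps.

Each member is a double cover of $\mathbb P^1$, and every tangent direction at $p$ occurs in the pencil. A general member is a smooth hyperelliptic curve unramified at $p$, with semigroup $\{0,g+1,g+2,\dots\}$. One member is ramified at $p$. Its semigroup contains 2, so it equals $\langle2,2g+1\rangle$. Since $g$ is even, it follows that
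$$n\ge g+2.$$

**The Hilbert coefficients.** Let $X_1\to\operatorname{Spec}R$ be the usual resolution of the cone, obtained from $\operatorname{Spec}_Y\bigoplus_{j\ge0}\mathcal O_Y(jL)$. Identify $Y$ with the zero section.

Near $p$, let $t$ be the fibre coordinate. Let $v,w$ be local equations of two members of the pencil; they are local coordinates on $Y$. By the definition of $n$, the ideal $\mathfrak m\mathcal O_{X_1}$ equals $t(v,w,t^{n-1})$ near $p$. Away from $p$ it equals $\mathcal O(-Y)$. So
$$\mathfrak m\mathcal O_{X_1}=\mathcal J\cdot\mathcal O(-Y),$$
where $\mathcal J=(v,w,t^{n-1})$ is a complete intersection ideal of colength $n-1$.

Let $\pi:X\to X_1$ be the blowup of $\mathcal J$, and write $\mathfrak m\mathcal O_X=\mathcal O(-A)$. The standard charts are smooth or have an equation of the form $vz=t^{n-1}$, so $X$ is normal. Since $\mathcal J$ is a complete intersection, $R\pi_*(\mathcal J^j\mathcal O_X)=\mathcal J^j$ for $j\ge0$. Using (11), we obtain
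$$\begin{aligned}\chi(\mathcal O_A(-jA))&=\chi(Y,jL)+\lambda(\mathcal J^j/\mathcal J^{j+1})\\&=n\binom{j+2}{2}-g(j+1)+g.\end{aligned}$$
By Lemma 2.1, $e(R)=n\ge g+2$ and $\bar e_1(\mathfrak m)=g$. ∎
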